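\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}

\title[Casnati's criterion for Ulrich--wildness]{An elementary proof of Casnati's criterion for Ulrich--wild surfaces}
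\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, under a weaker hypothesis, of Casnati's numerical criterion for a surface to be Ulrich--wild. The families of bundles are written down explicitly, and neither stability nor representations of quivers are used.
\end{abstract}

\maketitle

\section{Introduction and Notation}
We work over an algebraically closed field $k$ of any characteristic. A {\sl surface} is a smooth, integral, projective scheme $S$ of dimension $2$ over $k$, and $K_S$ is its canonical class.

Fix a very ample line bundle $\cO_S(h_S)$. A coherent sheaf $\cF$ with support $S$ is {\sl Ulrich} if $H^i\big(S,\cF(-ih_S)\big)$ and $H^{i-1}\big(S,\cF(-ih_S)\big)$ vanish for $i=1,2$. Eisenbud and Schreyer asked in \cite{E--S--W} whether such sheaves always exist. Many positive results are surveyed in \cite{Bea}, while counterexamples are given in the recent preprint \cite{An}.

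Once there is one Ulrich bundle, it is natural to ask how many there are. The surface $S$ is called {\sl Ulrich--wild} if the dimensions of the families of indecomposable and pairwise non--isomorphic Ulrich bundles on it are unbounded. The aim of this note is to give a simpler proof of the following theorem of Casnati (see \cite[Theorem 1.2]{Cs2}).

\begin{theorem}
\label{tCasnati}
Let $\cO_S(h_S)$ be a very ample line bundle on a surface $S$, and set $d:=h_S^2$. Assume that there is an Ulrich bundle on $S$ and that
\begin{equation}
\label{Bound1}
d^2+4(\chi(\cO_S)-2)d-(h_SK_S)^2>0.
\end{equation}
Then $S$ is Ulrich--wild.
\end{theorem}

By the Hodge index theorem, Inequality \eqref{Bound1} forces $d+4\chi(\cO_S)-K_S^2\ge9$. Thus Theorem \ref{tCasnati} is contained in the next statement, which is what our argument proves.

\begin{theorem}
\label{tMain}
Let $\cO_S(h_S)$ be a very ample line bundle on a surface $S$, and set $d:=h_S^2$. Assume that there is an Ulrich bundle on $S$, let $r$ be the least rank of such a bundle, and assume that
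\begin{equation}
\label{Bound2}
d+4\chi(\cO_S)-K_S^2\ge7.
\end{equation}
Then for each $p\ge1$ there is a vector bundle of rank $2rp$ on $S\times\bA^p$ whose restrictions to the fibres over the closed points of $\bA^p$ are Ulrich, indecomposable and pairwise non--isomorphic.
\end{theorem}

Inequality \eqref{Bound2} is strictly weaker than Inequality \eqref{Bound1}: see Example \ref{eScroll}.

The proof in \cite{Cs2} starts from an Ulrich bundle $\cE$ of minimal rank and from $\cF:=\cE^\vee(3h_S+K_S)$, and looks for three independent extension classes. We keep this starting point. That proof then relies on the stability theory of Ulrich bundles \cite[Theorem 2.9]{C--H}, on formulas for their Chern classes and Euler pairing (\cite[Proposition 2.1]{Cs1}, \cite[Proposition 2.12]{C--H}) together with an estimate for $c_1(\cE)^2$, on the representation embedding theorem of Faenzi and Pons--Llopis \cite[Theorem A]{F--PL}, and on the wildness of the Kronecker quiver with three arrows.

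None of these results is used here, for three reasons. First, after projecting $S$ onto a plane, morphisms of Ulrich bundles become constant matrices, and this replaces stability. Second, we apply the Riemann--Roch theorem to $\cE\oplus\cF$, where $c_1(\cE)$ cancels, so there is nothing to estimate. Third, if $x,y,z$ are independent extension classes, the whole family is given by the formula
$$
x\otimes1+y\otimes t+z\otimes f,\qquad f\in k[t]/(t^p),
$$
and its properties are checked by comparing the coefficients of $x,y,z$. Apart from textbook material, we only quote the description of Ulrich sheaves by linear projections from \cite{E--S--W}.

Several of the ingredients have precedents. Proposition \ref{pSchur} is well known, and projections are used to prove the semistability of Ulrich bundles in \cite{C--K--M} and \cite{Bea}. For special bundles of rank $2$ on surfaces with $p_g=q=0$, the Euler characteristic in Proposition \ref{pEuler} is computed in \cite[Lemma 5.2]{Cs1}; a normalization of Chern classes similar to ours appears in \cite[Section 2]{An}. Our bundles are particular cases of the extensions studied in \cite{F--PL}. We select them by means of the classical curvilinear modules $k[t]/(t^p)$, which are also used in \cite[Section 4]{B--M--M} to construct bundles on irregular varieties.

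Section \ref{sGeneral} contains the two facts on Ulrich bundles that we need. Section \ref{sWild} contains the proofs of Theorems \ref{tMain} and \ref{tCasnati}, followed by an example.

\section{General results}
\label{sGeneral}
Let $S$, $h_S$ and $d$ be as above. Three general sections of $\cO_S(h_S)$ define a finite morphism $\pi\colon S\to\bP^2$ of degree $d$. The functor $\pi_*$ is exact on coherent sheaves, preserves their cohomology, and sends non--zero sheaves to non--zero sheaves. By \cite[Proposition 2.1]{E--S--W}, {\sl a coherent sheaf $\cE$ with support $S$ is Ulrich if and only if $\pi_*\cE$ is a trivial vector bundle}. The rank of $\pi_*\cE$ is then $d\rk(\cE)$.

We recall the standard consequences. If $\cE$ is Ulrich and $s\in S$ is a closed point, then local coordinates at $\pi(s)$ form a regular sequence on $\cE_s$. Hence $\cE$ is locally free by the Auslander--Buchsbaum formula. Moreover, $\cO_{\bP^2}(-1)$ and $\cO_{\bP^2}(-2)$ have no cohomology, so a non--zero vector bundle $\cE$ is Ulrich if and only if
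\begin{equation}
\label{eqVanishing}
h^i\big(S,\cE(-h_S)\big)=h^i\big(S,\cE(-2h_S)\big)=0,\qquad i=0,1,2.
\end{equation}
In particular extensions of Ulrich bundles are Ulrich and, by Serre duality, $\cE^\vee(3h_S+K_S)$ is Ulrich whenever $\cE$ is.

\begin{proposition}
\label{pSchur}
Let $\cA$ and $\cB$ be Ulrich bundles on $S$ of the least possible rank $r$. Then each non--zero morphism $\varphi\colon\cA\to\cB$ is invertible, and $\End(\cA)=k$.
\end{proposition}
\begin{proof}
The map $\pi_*\varphi$ is a morphism between trivial bundles of rank $dr$ on $\bP^2$, i.e. a square matrix with entries in $k$. Thus $\pi_*\im(\varphi)=\im(\pi_*\varphi)$ is trivial, and the non--zero subsheaf $\im(\varphi)\subseteq\cB$ is an Ulrich bundle. By minimality its rank is $r$, so the matrix has rank $dr$ and is invertible. The kernel and the cokernel of $\varphi$ therefore have zero direct image, hence they vanish.

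In particular $\End(\cA)$ is a finite--dimensional division algebra over the algebraically closed field $k$, so it equals $k$.
\end{proof}

\begin{proposition}
\label{pEuler}
Let $\cE$ be an Ulrich bundle of rank $r$ on $S$, and set $\cF:=\cE^\vee(3h_S+K_S)$ and $\cG:=\cE\oplus\cF$. Then
$$
\chi(\cG^\vee\otimes\cG)=-r^2\big(d+4\chi(\cO_S)-K_S^2\big).
$$
\end{proposition}
\begin{proof}
We compute with rational cycles modulo numerical equivalence. Set $D:=(3h_S+K_S)/2$ and write $\ch(\cE)=e^D(r+a+b)$, where $a$ and $b$ have codimensions $1$ and $2$. Then $\ch(\cF)=e^D(r-a+b)$, whence
$$
\ch(\cG)=2e^D(r+b),\qquad \ch(\cG^\vee\otimes\cG)=4r^2+8rb.
$$
Equalities \eqref{eqVanishing} and the Riemann--Roch formula $\chi(\cV)=\rk(\cV)\chi(\cO_S)-\frac12c_1(\cV)K_S+\ch_2(\cV)$ now give
\begin{align*}
0=\chi(\cG(-h_S))&=2r\chi(\cO_S)+\frac r4(d-K_S^2)+2b,\\
\chi(\cG^\vee\otimes\cG)&=4r^2\chi(\cO_S)+8rb.
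\end{align*}
Subtracting $4r$ times the first line from the second, we obtain the statement.
\end{proof}

\section{Ulrich--wildness of surfaces}
\label{sWild}
We can now prove the two theorems of the introduction.

\begin{proof}[Proof of Theorem \ref{tMain}]
Choose an Ulrich bundle $\cE$ of rank $r$, and let $\cG=\cE\oplus\cF$ be as in Proposition \ref{pEuler}. Since $\cG$ has two non--zero summands, that proposition and Inequality \eqref{Bound2} yield
$$
\dim\Ext^1(\cG,\cG)\ge\dim\End(\cG)-\chi(\cG^\vee\otimes\cG)\ge2+7r^2\ge9.
$$
The space $\Ext^1(\cG,\cG)$ is the direct sum of the four spaces $\Ext^1(\cB,\cA)$, where each of $\cA$ and $\cB$ is one of the two summands. Hence one of these four spaces contains three linearly independent classes $x,y,z$. We fix the corresponding $\cA$ and $\cB$, and we identify them if they are isomorphic.

Let $R:=k[t]/(t^p)$, viewed inside $\End_k(R)$ by multiplication. For each $f\in R$ the class
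$$
\xi_f:=x\otimes1+y\otimes t+z\otimes f\in\Ext^1(\cB,\cA)\otimes_k\End_k(R)=\Ext^1(\cB\otimes_kR,\cA\otimes_kR)
$$
defines an exact sequence
\begin{equation}
\label{seqFamily}
0\longrightarrow\cA\otimes_kR\longrightarrow\cU_f\longrightarrow\cB\otimes_kR\longrightarrow0,
\end{equation}
and $\cU_f$ is an Ulrich bundle of rank $2rp$. Since $\xi_f$ is a polynomial function of $f\in R\cong\bA^p$, it also defines an extension of the pull--back of $\cB\otimes_kR$ by the pull--back of $\cA\otimes_kR$ on $S\times\bA^p$, which restricts to Sequence \eqref{seqFamily} over $f$. Its middle term is our family.

We claim that {\sl each morphism $\varphi\colon\cU_f\to\cU_g$ preserves $\cA\otimes_kR$, and acts on both $\cA\otimes_kR$ and $\cB\otimes_kR$ as multiplication by the same element $u\in R$, which satisfies $uf=ug$}.

The connecting map $\Hom(\cA,\cB\otimes_kR)\to\Ext^1(\cA,\cA\otimes_kR)$ of the sequence defining $\cU_g$ is injective. Indeed, by Proposition \ref{pSchur} its source is zero if $\cA\not\cong\cB$. If $\cA=\cB$, its source is $R$ and it sends $v$ to $x\otimes v+y\otimes tv+z\otimes gv$, which vanishes only for $v=0$. Thus every morphism $\cA\to\cU_g$ lands in $\cA\otimes_kR$, and so $\varphi$ preserves $\cA\otimes_kR$.

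Since $\End(\cA)=\End(\cB)=k$, the maps induced by $\varphi$ on $\cA\otimes_kR$ and $\cB\otimes_kR$ are given by some $\alpha,\beta\in\End_k(R)$. As for any morphism of extensions, the push--out of $\xi_f$ along $\alpha$ equals the pull--back of $\xi_g$ along $\beta$, i.e.
$$
x\otimes\alpha+y\otimes\alpha t+z\otimes\alpha f=x\otimes\beta+y\otimes t\beta+z\otimes g\beta.
$$
The coefficients of $x$ give $\alpha=\beta$. Those of $y$ then show that $\alpha$ commutes with $t$, so $\alpha$ is multiplication by $u:=\alpha(1)$. Those of $z$ give $uf=ug$, and the claim is proved.

If $\varphi$ is an isomorphism, then the claim applied to $\varphi$ and $\varphi^{-1}$ shows that $u$ is a unit, whence $f=g$. Thus the bundles $\cU_f$ are pairwise non--isomorphic.

If $\varphi$ is an idempotent endomorphism of $\cU_f$, then $u$ is an idempotent of the local ring $R$, so it is $0$ or $1$. Replacing $\varphi$ by $1-\varphi$ if necessary, we may assume $u=0$. Then $\varphi$ maps $\cU_f$ into $\cA\otimes_kR$ and vanishes on $\cA\otimes_kR$, whence $\varphi=\varphi^2=0$. Thus $\cU_f$ is indecomposable.
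\end{proof}

\begin{proof}[Proof of Theorem \ref{tCasnati}]
The Hodge index theorem gives $(h_SK_S)^2\ge dK_S^2$. Hence Inequality \eqref{Bound1} implies $d\big(d+4\chi(\cO_S)-K_S^2-8\big)>0$, and Theorem \ref{tMain} applies.
\end{proof}

\begin{example}
\label{eScroll}
Let $\rho\colon S\to C$ be a $\bP^1$--bundle over a smooth curve of genus $g$, embedded by $\cO_S(h_S)$ as a scroll of degree $d$. A general line bundle $\cL$ of degree $g-1$ on $C$ has no cohomology, so $\rho^*\cL\otimes\cO_S(h_S)$ satisfies Equalities \eqref{eqVanishing} and is Ulrich (see also \cite{Bea}).

We have $\chi(\cO_S)=1-g$, $K_S^2=8(1-g)$ and $h_SK_S=2g-2-d$. The left--hand side of Inequality \eqref{Bound1} is therefore $-8d-4(g-1)^2$, and Theorem \ref{tCasnati} applies to no scroll. On the other hand $d+4\chi(\cO_S)-K_S^2=d+4g-4$, so Theorem \ref{tMain} shows that $S$ is Ulrich--wild as soon as $d+4g\ge11$.
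\end{example}

\begin{thebibliography}{9}

\bibitem{An}
C. Anghel: \emph{Smooth counterexamples to the Eisenbud--Schreyer--Weyman Ulrich existence problem}. Available at arXiv:2609.02718.

\bibitem{B--M--M}
E. Ballico, F. Malaspina, S. Mondal: \emph{ACM bundles on varieties of maximal Albanese dimension}. Available at arXiv:2612.09578.

\bibitem{Bea}
A. Beauville: \emph{An introduction to Ulrich bundles}. Eur. J. Math. \textbf{4} (2018), 26--36.

\bibitem{C--H}
M. Casanellas, R. Hartshorne, F. Geiss, F.O. Schreyer: \emph{Stable Ulrich bundles}. Int. J. Math. \textbf{23} (2012), 1250083.

\bibitem{Cs1}
G. Casnati: \emph{Special Ulrich bundles on non--special surfaces with $p_g=q=0$}. Int. J. Math. \textbf{28} (2017), 1750061. \emph{Erratum}. Int. J. Math. \textbf{29} (2018), 1892001.

\bibitem{Cs2}
G. Casnati: \emph{Examples of surfaces which are Ulrich--wild}. Proc. Amer. Math. Soc. \textbf{148} (2020), 5029--5043. Available at arXiv:1810.00755.

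\bibitem{C--K--M}
E. Coskun, R.S. Kulkarni, Y. Mustopa: \emph{The geometry of Ulrich bundles on del Pezzo surfaces}. J. Algebra \textbf{375} (2013), 280--301.

\bibitem{E--S--W}
D. Eisenbud, F.O. Schreyer, with an appendix by J. Weyman: \emph{Resultants and Chow forms via exterior syzygies}. J. Amer. Math. Soc. \textbf{16} (2003), 537--579.

\bibitem{F--PL}
D. Faenzi, J. Pons--Llopis: \emph{The Cohen--Macaulay representation type of projective arithmetically Cohen--Macaulay varieties}. \'Epijournal G\'eom. Alg\'ebrique \textbf{5} (2021), Article 8.

\end{thebibliography}
\end{document}
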